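\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Bd}{\mathcal B}
\newcommand{\V}{\mathcal V}
\newcommand{\Hone}{\mathcal H^1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\title{Leray's Flux Problem for a Self-Propelled Body of Revolution
and the Failure of Stokes' Drag Law at High Speed}
\author{Claude}
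\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the steady motion of a rigid body that propels itself through
a three-dimensional Navier--Stokes fluid by a prescribed boundary
velocity. Existence has been known when the flux of this velocity is
small. We remove the restriction for axisymmetric bodies and data.
The body is Lipschitz and may be toroidal, the boundary velocity is
any axisymmetric field in $H^{1/2}$, and swirl is allowed. Since the
velocity of the body is unknown, the Euler limit in Leray's
contradiction argument may have a spinning wall and a nonzero stream
at infinity. We exclude the spin by a Taylor-column argument, and
conclude by testing the viscous equations with functions of the total
head. For swirl-free flows we prove a stronger statement: the only
inviscid limit with bounded Dirichlet integral is the state of rest.
This gives existence under every continuous force law of linear
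growth. It also shows that the drag on a body of revolution grows
faster than linearly with its speed, uniformly over all steady
axisymmetric flows with finite Dirichlet integral.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{The self-propulsion problem and its geometric setting}

Let $\Bd\subset\R^3$ be the closure of a bounded connected Lipschitz
domain, and assume that $\Omega=\R^3\setminus\Bd$ is connected. The
normal $n$ points out of $\Omega$. In a frame attached to the body,
with origin at its center of mass, a steady self-propelled motion
consists of a velocity $u$, a pressure $p$ and a rigid field
$V=\boldsymbol\xi+\boldsymbol\kappa\times x$ such that
\begin{equation}\label{eq:fluid}
\begin{cases}
 -\nu\Delta u+(u-V)\cdot\nabla u+\boldsymbol\kappa\times u+\nabla p=0,
 \quad \dv u=0&\text{in }\Omega,\\
 u=V+a&\text{on }\partial\Omega,\\
 u\to0&\text{as }|x|\to\infty,
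\end{cases}
\end{equation}
and
\begin{equation}\label{eq:body}
\begin{aligned}
 m\,\boldsymbol\kappa\times\boldsymbol\xi
 +\int_{\partial\Omega}\bigl[\mathbb Tn-(a\cdot n)u\bigr]\,dS&=0,\\
 \boldsymbol\kappa\times J\boldsymbol\kappa
 +\int_{\partial\Omega}x\times\bigl[\mathbb Tn-(a\cdot n)u\bigr]\,dS&=0.
\end{aligned}
\end{equation}
Here $\nu>0$, $\mathbb T=2\nu Du-pI$, and $Du$ is the symmetric
gradient. The mass $m$, the inertia matrix $J$ and the thrust velocity
$a\in H^{1/2}(\partial\Omega;\R^3)$ are given, while $V$ is unknown.
Incompressibility places no restriction on the flux
\[
 Q=\int_{\partial\Omega}a\cdot n\,dS .
\]
Leray's problem for \eqref{eq:fluid}--\eqref{eq:body} asks for a
solution whatever the value of $Q$.

We assume throughout that $\Bd$ and $a$ are invariant under rotations
about the $x_3$-axis, and that $e_3$ is an eigenvector of $J$.
Cylindrical coordinates are denoted by $(r,\theta,z)$. An axisymmetric
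field is \emph{swirl-free} if its $\theta$-component vanishes.

\subsection{Earlier results and the scope of the paper}

Galdi \cite[Theorem~5.1]{Galdi1999} solved
\eqref{eq:fluid}--\eqref{eq:body} for $Q=0$ and small $a$.
Ne\v casov\'a, Roy and Silvestre \cite[Theorem~1.1]{NRS} recently
removed the smallness of $a$. They allow Lipschitz bodies of any shape
and require
\begin{equation}\label{eq:small}
 C_0(\Omega)\,|Q|<\nu .
\end{equation}
The problem with Navier slip is treated in \cite{NRSslip}.

Condition \eqref{eq:small} is the counterpart of the flux restriction
for fixed boundaries that goes back to Leray \cite{Leray}. Korobkov,
Pileckas and Russo removed that restriction in bounded planar and
axisymmetric domains \cite{KPRaxis,KPR2015} and in axisymmetric
exterior domains \cite{KPRext}. Korobkov, Lyu and Weng \cite{KLW}
treated helical flows, and Zhang \cite{Zhang} treated bounded planar
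and axisymmetric Lipschitz domains with $H^{1/2}$ data. These proofs
divide a hypothetical unbounded sequence of solutions by its norm and
study the level sets of the total head. All prescribed velocities
disappear in this division, so the limiting Euler flow is at rest on
the boundary and at infinity.

For a free body, $V$ may be as large as the norm of the solution. It
then survives in the limit, and the results just cited do not apply.
We deal with this difficulty and remove \eqref{eq:small} in the
axisymmetric class, at the regularity assumed in \cite{NRS}.

A related question concerns the drag on a towed body. The principle of
minimum dissipation bounds it from below by the Stokes drag, which is
linear in the speed; see \cite{KRM}. A drag of linear order at high
speed would correspond to an inviscid limit with bounded Dirichlet
integral. We show that no such limit exists in the axisymmetric class.

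\subsection{Axial loads and the main theorems}

We look for axisymmetric solutions with
$V=\xi e_3+\kappa\,e_3\times x$. For axisymmetric $u$ one has
$(e_3\times x)\cdot\nabla u=e_3\times u$, so the rotation terms in
\eqref{eq:fluid} cancel. The terms containing $m$ and $J$ vanish as
well. We also allow an axial force $f(\xi)e_3$ and an axial torque
$\tau(\kappa)e_3$ on the right-hand sides of \eqref{eq:body}, where
$f$ and $\tau$ are continuous and
\begin{equation}\label{eq:loads}
 |f(s)|+|\tau(s)|\le C(1+|s|).
\end{equation}

Let $\V$ be the Hilbert space of axisymmetric solenoidal fields
$w\in L^6(\R^3)$ with $\nabla w\in L^2(\R^3)$ that are rigid on $\Bd$:
\[
 w=\xi_we_3+\kappa_w\,e_3\times x\quad\text{on }\Bd .
\]
Its norm satisfies
\begin{equation}\label{eq:norm}
 \|\nabla w\|_{L^2(\R^3)}^2=\|\curl w\|_{L^2(\R^3)}^2
 =2\int_\Omega|Dw|^2,
 \qquad |\xi_w|+|\kappa_w|\le C\|\nabla w\|_2 .
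\end{equation}
An \emph{axisymmetric weak solution} is a triple $(u,\xi,\kappa)$ in
which $u\in L^6(\Omega)$ is axisymmetric and solenoidal,
$\nabla u\in L^2(\Omega)$, the trace of $u$ is $V+a$, and
\begin{equation}\label{eq:weak}
 2\nu\int_\Omega Du:D\varphi
 =\int_\Omega\bigl((u-\xi e_3)\cdot\nabla\varphi\bigr)\cdot u
 +f(\xi)\xi_\varphi+\tau(\kappa)\kappa_\varphi
\end{equation}
for all compactly supported $\varphi\in\V$. The weak form of
\eqref{eq:fluid}--\eqref{eq:body}, evaluated at such a triple, is a
rotation-invariant functional of the test field. By averaging, it
therefore vanishes on nonsymmetric test fields too. For $f=\tau=0$ we
thus obtain a weak solution in the sense of \cite{NRS}.

\begin{theorem}[Self-propulsion with arbitrary flux]\label{thm:main}
For every $\nu>0$ and every axisymmetric
$a\in H^{1/2}(\partial\Omega;\R^3)$, problem
\eqref{eq:fluid}--\eqref{eq:body} has an axisymmetric weak solution.
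The same holds with loads satisfying \eqref{eq:loads} and
$f(s)=o(|s|)$ as $|s|\to\infty$.
\end{theorem}

A constant $f$ describes the steady fall of a body that emits or
absorbs fluid. If the momentum of the emitted fluid is measured
relative to the body, as in the rocket equation, one obtains instead
$f(\xi)=-Q\xi$. The next theorem covers this law in the absence of
swirl.

\begin{theorem}[Swirl-free flows]\label{thm:noswirl}
Let $\nu>0$ and let $a$ be swirl-free.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\tau=0$ and $f$ satisfies \eqref{eq:loads}, there is a
swirl-free weak solution.
\item Let $u^{(k)}\in L^6(\Omega)$ be swirl-free solutions of
\eqref{eq:fluid} with finite Dirichlet integral and with
$V=\xi^{(k)}e_3$. If $|\xi^{(k)}|\to\infty$, then
\[
 \|\nabla u^{(k)}\|_{L^2(\Omega)}\big/|\xi^{(k)}|\longrightarrow\infty .
\]
\end{enumerate}
\end{theorem}

\begin{corollary}[Superlinear drag]\label{cor:drag}
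Let $a=0$ and $V=\xi e_3$. The drag
$\mathcal D=\int_{\partial\Omega}\mathbb Tn\cdot e_3\,dS$ satisfies
$\mathcal D/(\nu\xi)\to\infty$ as $|\xi|/\nu\to\infty$, uniformly over
all axisymmetric solutions of \eqref{eq:fluid} with finite Dirichlet
integral.
\end{corollary}

\begin{remark}
We make no claim for nonsymmetric bodies or data. The proof of
Corollary~\ref{cor:drag} is by contradiction and gives no rate.
\end{remark}

\subsection{Proof strategy and organization}

Section~\ref{sec:cont} reduces both theorems to statements about
sequences with vanishing viscosity. In Section~\ref{sec:euler} we
continue the Euler limit across the Lipschitz wall, a device used in
\cite{Zhang}, and show that the limiting body cannot spin.

Sections~\ref{sec:curves} and~\ref{sec:head} prove
Theorem~\ref{thm:main}. The idea of estimating the head gradient on
levels just below the largest boundary value is due to \cite{KPR2015};
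see also \cite{KLW}. We obtain this estimate by localizing the energy
identity, so that no estimate of the viscous pressure at the wall is
needed.

Section~\ref{sec:rigid} treats swirl-free flows. We establish the
Prandtl--Batchelor law \cite{Batchelor} for the limit, and then show
that a flow obeying this law cannot vanish on an open set unless it
vanishes identically. The second step adapts the frequency argument of
Soave and Weth \cite{SW} for sublinear elliptic equations.

Besides interior elliptic theory and the coarea formula \cite{AFP},
we use the following results.
\begin{enumerate}[label=(\Alph*)]
\item\label{it:jordan} \cite[Corollary~1]{ACMM}. Let $E\subset\R^2$
have finite area and finite perimeter. There are countably many
rectifiable Jordan curves, each contained in the reduced boundary
$\partial^*E$ up to an $\Hone$-null set, whose interiors cover $E$ up
to a set of area zero.
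\item\label{it:wente} Wente's inequality \cite[Lemma~A.1]{BC}. Let
$g$ be an $\R^2$-valued $H^1$ function on a disk. The solution of
$\Delta q=\det\nabla g$ with zero boundary values satisfies
$\|q\|_\infty+\|\nabla q\|_2\le C\|\nabla g\|_2^2$.
\item\label{it:decay} \cite[Theorem~X.5.1]{Galdi}. Let $u\in L^6$,
$\nabla u\in L^2$, solve
$-\nu\Delta u+(u-\xi e_3)\cdot\nabla u+\nabla p=0$, $\dv u=0$ outside a
ball. Then $u$ and all its derivatives tend to zero, and $p$ tends to
a constant, uniformly as $|x|\to\infty$.
\end{enumerate}

\section{Continuation on invading domains}\label{sec:cont}

\subsection{The solenoidal lift and normalized sequences}

Fix an axisymmetric field $A\in H^1(\Omega)\cap C^\infty(\Omega)$ with
\[
 \dv A=0,\qquad A=a\ \text{ on }\partial\Omega,\qquad
 A=-\frac{Qx}{4\pi|x|^3}\ \text{ for large }|x|.
\]
To construct it, solve the Stokes problem with these boundary values
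in the part of $\Omega$ inside a large ball. Join the solution to the
radial field by a cutoff and a Bogovski\u\i\ correction in a spherical
shell, and average over rotations. If $a$ is swirl-free, discard the
$\theta$-component. Put
\[
 N(w)=\int_\Omega(A\cdot\nabla w)\cdot w
      +\int_\Omega\bigl((w-\xi_we_3)\cdot\nabla w\bigr)\cdot A
 \qquad(w\in\V).
\]
Since $A\in L^2\cap L^6$, weak convergence $w_j\rightharpoonup w$ in
$\V$ implies $|A|\,|w_j-w|\to0$ in $L^2(\Omega)$. Hence $N$ is weakly
sequentially continuous.

A \emph{normalized sequence} consists of positive numbers $\mu_k\to0$,
real numbers $b_k\to b$, and fields $w_k\rightharpoonup w$ in $\V$
with $\|\nabla w_k\|_2\le1$, such that
\begin{equation}\label{eq:NSk}
\begin{gathered}
 u_k=w_k+\mu_kb_kA,\qquad v_k=u_k-\xi_ke_3,\\
 -\mu_k\Delta u_k+v_k\cdot\nabla u_k+\nabla p_k=0\quad\text{in }\Omega .
\end{gathered}
\end{equation}
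Here $\xi_k,\kappa_k$ are the rigid parameters of $w_k$; they converge
to the parameters $\xi,\kappa$ of $w$. The functions $u_k$ and $p_k$
are smooth and axisymmetric in $\Omega$. With $\omega_k=\curl u_k$,
the total head $\Phi_k=p_k+\frac12|v_k|^2$ satisfies
\begin{equation}\label{eq:headk}
 \nabla\Phi_k=v_k\times\omega_k-\mu_k\curl\omega_k .
\end{equation}

\subsection{The compact map and the energy identity}

\begin{proposition}\label{prop:blowup}
Assume \eqref{eq:loads}, and suppose that there is no axisymmetric
weak solution. Then there is a normalized sequence with $\mu_k=\nu/k$
and
\begin{equation}\label{eq:energy}
 b_kN(w_k)+\frac{b_k}{k}
 \bigl(f(k\xi_k)\xi_k+\tau(k\kappa_k)\kappa_k\bigr)\longrightarrow1 .
\end{equation}
Moreover, let $\varphi\in H^1(\R^3)$ be axisymmetric and compactly
supported, with $\varphi=\kappa_k\,e_3\times x$ on $\Bd$ and
$\supp\dv\varphi\Subset\Omega$. Then
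\begin{equation}\label{eq:weakp}
 2\mu_k\int_\Omega Du_k:D\varphi
 =\int_\Omega p_k\dv\varphi+\int_\Omega(v_k\cdot\nabla\varphi)\cdot v_k
 +O\bigl(\mu_k|\kappa_k|\bigr),
\end{equation}
with a constant independent of $k$ and $\varphi$.

If $a$ is swirl-free, $\tau=0$, and there is no swirl-free weak
solution, then there is a swirl-free normalized sequence satisfying
\eqref{eq:energy}.
\end{proposition}

\begin{proof}
Let $\V_R$ consist of the fields in $\V$ that vanish for $|x|>R$. For
$\lambda\in[0,1]$ and $w\in\V_R$ set $u=w+\lambda A$, and define
$K_R(\lambda,w)\in\V_R$ by
\[
\begin{split}
 \nu\int_{\R^3}\nabla K_R(\lambda,w):\nabla\varphi
 ={}&\int_\Omega\bigl((u-\xi_we_3)\cdot\nabla\varphi\bigr)\cdot u
   -2\nu\lambda\int_\Omega DA:D\varphi\\
 &+\lambda f(\xi_w)\xi_\varphi+\lambda\tau(\kappa_w)\kappa_\varphi
 \qquad(\varphi\in\V_R).
\end{split}
\]
This map is continuous and compact, because $H^1$ embeds compactly in
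$L^4$ on bounded sets. The field $e_3\times x$ is tangent to
$\partial\Omega$, so
$\int_\Omega((w-\xi_we_3)\cdot\nabla w)\cdot w=0$. Thus $K_R(0,w)$ is
orthogonal to $w$, and $I-K_R(0,\cdot)$ has degree one on every ball
centered at the origin. The same cancellation shows that every fixed
point of $K_R(\lambda,\cdot)$ satisfies
\begin{equation}\label{eq:energyR}
 \nu\|\nabla w\|_2^2
 =\lambda\bigl(N(w)+f(\xi_w)\xi_w+\tau(\kappa_w)\kappa_w\bigr)
 +O(\|\nabla w\|_2),
\end{equation}
uniformly in $R$ and $\lambda$.

Fix $k\in\mathbb N$. Suppose that, along a sequence $R\to\infty$,
there is no fixed point of norm $k$ for any $\lambda$. Then
$K_R(1,\cdot)$ has a fixed point of norm less than $k$, and a weak
limit of these fixed points gives a weak solution. This is excluded by
hypothesis. Hence fixed points of norm $k$ exist for all large $R$.

Let $R\to\infty$ along a subsequence on which these fixed points
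converge weakly to some $kw_k$ and their parameters converge to some
$\lambda_k$. Then $\|\nabla w_k\|_2\le1$, and $kw_k+\lambda_kA$
satisfies \eqref{eq:weak} with the loads multiplied by $\lambda_k$.
Setting $b_k=\lambda_k/\nu$ and extracting a subsequence in $k$, we
obtain a normalized sequence. The left side of \eqref{eq:energyR}
equals $\nu k^2$ for every $R$, so weak continuity of $N$ yields
\eqref{eq:energy}.

For \eqref{eq:weakp}, note that $\dv\varphi$ has mean zero. Write
$\varphi=\varphi_0+\varphi_1$, where $\varphi_0\in\V$ and
$\varphi_1\in H^1$ has compact support in $\Omega$. Apply the rescaled
equation \eqref{eq:weak} to $\varphi_0$ and \eqref{eq:NSk} to
$\varphi_1$. The load term is
$\lambda_kk^{-2}\tau(k\kappa_k)\kappa_k=O(\mu_k|\kappa_k|)$. In the
convective term $u_k$ may be replaced by $v_k$, since
$\varphi\cdot e_3=0$ on $\partial\Omega$.

In the swirl-free case we use the swirl-free subspace of $\V_R$. For
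swirl-free $u$ and $\tau=0$, both sides of \eqref{eq:weak} vanish on
purely azimuthal test fields.
\end{proof}

\section{Geometry of the Euler limit}\label{sec:euler}

Consider any normalized sequence, and put $v=w-\xi e_3$ and
$\omega=\curl w$. Let $\Pi=\{(r,z):r>0\}$, and let $S\subset\Pi$ be
the meridional section of $\Bd$. Its interior is connected, and dense
in $S$. We identify axisymmetric functions with functions on $\Pi$.
Write $d(x)=\operatorname{dist}(x,\Bd)$.

\subsection{Continuation into the body}

The following lemma is a form of the boundary-pressure theorem of
Kapitanskii--Pileckas \cite{KP} and Amick \cite{Amick84}.

\begin{lemma}\label{lem:euler}
There is an axisymmetric $p$, with $p+\frac12\xi^2\in L^3(\R^3)$ and
$\nabla p\in L^{3/2}(\R^3)$, such that $v\cdot\nabla v+\nabla p=0$ in
$\R^3$. The head $\Phi=p+\frac12|v|^2$ belongs to $L^3+L^6$ and
satisfies $\nabla\Phi=v\times\omega$.
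\end{lemma}

\begin{proof}
Passing to the limit in \eqref{eq:NSk} shows that $v\cdot\nabla v$ is
curl-free in $\Omega$. Let $Y=\kappa\,e_3\times x$. By axisymmetry,
\[
 X:=v\cdot\nabla v-Y\cdot\nabla Y
 =(v-Y)\cdot\nabla v+\kappa\,e_3\times(v-Y).
\]
The field $X$ vanishes on $\Bd$, and it is curl-free in $\Omega$
because $Y\cdot\nabla Y$ is a gradient. By Hardy's inequality, $X/d$
is integrable near $\partial\Omega$. Multiplying a test field by a
cutoff that vanishes for $d<\varepsilon$ therefore produces an error
$O(\int_{0<d<2\varepsilon}|X|/d)=o(1)$. Hence $X$, and with it
$v\cdot\nabla v$, is curl-free in $\R^3$.

Let $p_0=R_iR_j(w_iw_j)$, where $R_i$ are the Riesz transforms. Then
$p_0\in L^3$ and $\nabla p_0\in L^{3/2}$. The field
$v\cdot\nabla v+\nabla p_0\in L^{3/2}+L^2$ has zero curl and zero
divergence, so it vanishes. Take $p=p_0-\frac12\xi^2$. Then
$\Phi=p_0+\frac12|w|^2-\xi w_3$.
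\end{proof}

\subsection{The streamfunction and the spin of the body}

Define $\psi=\int_0^r s\,v_z(s,z)\,ds$, so that $rv_r=-\partial_z\psi$
and $rv_z=\partial_r\psi$. Then $\psi\in H^2_{\rm loc}(\Pi)$ is
continuous, and it equals a constant $c$ on $S$. The traces of $w$ on
horizontal planes are bounded in $L^4$, whence
\begin{equation}\label{eq:psibound}
 |\psi(r,z)|\le C(r^{3/2}+r^2).
\end{equation}
Set $\Gamma=rv_\theta$ and
$\zeta=-\omega_\theta/r=\dv(r^{-2}\nabla\psi)$, where the divergence
is three-dimensional. The Euler equations give
\begin{equation}\label{eq:eulerform}
 \nabla\Phi=\zeta\nabla\psi+r^{-2}\Gamma\nabla\Gamma,\qquad
 \nabla\psi\wedge\nabla\Phi=\nabla\psi\wedge\nabla\Gamma=0
 \quad\text{a.e. in }\Pi .
\end{equation}
Call $F\in W^{1,3/2}_{\rm loc}$ a \emph{first integral} if
$\nabla\psi\wedge\nabla F=0$. Since $\nabla\psi\in L^3_{\rm loc}$, the
product rule shows that
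\begin{equation}\label{eq:curlfree}
 \eta(\psi)\nabla F\ \text{ is curl-free for every first integral $F$
 and every }\eta\in C^\infty(\R).
\end{equation}

\begin{lemma}[Absence of Taylor columns]\label{lem:taylor}
For every $s\in\R$, we have $\nabla\Phi=0$ a.e.\ on $\{\psi=s\}$.
Moreover $\kappa=0$, the head equals a constant $h$ on $\Bd$, and
\begin{equation}\label{eq:Nh}
 N(w)=-Qh .
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{eq:curlfree} to $\Gamma^2/2$ and to $\Phi$, and let
$\eta$ converge boundedly to $\mathbf 1_{\{s\}}$. As $\nabla\psi=0$
a.e.\ on $\{\psi=s\}$, we find that both
\[
 Z=\mathbf 1_{\{\psi=s\}}\Gamma\nabla\Gamma
 \qquad\text{and}\qquad
 r^{-2}Z=\mathbf 1_{\{\psi=s\}}\nabla\Phi
\]
are curl-free in $\Pi$. This forces $Z_z=0$, and then
$\partial_zZ_r=0$. On the other hand,
\[
 \int_{\R^3}r^{-3}|Z|\,dx
 \le\|w_\theta/r\|_2\,\|\nabla\Gamma/r\|_2<\infty .
\]
Since $Z$ is independent of $z$, it vanishes. For $s=c$ we have
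$\Gamma=\kappa r^2$ on $S$, so $\kappa=0$. Thus $v=0$ and $\Phi=p=h$
on $\Bd$.

Finally, $N(w)=\int_\Omega A\cdot\nabla(\frac12|w|^2-p_0)$. The
function in parentheses lies in $L^3$ and equals $-h$ on $\Bd$.
Because $A=O(|x|^{-2})$, Gauss--Green gives \eqref{eq:Nh}.
\end{proof}

\subsection{Closed level curves of first integrals}

\begin{lemma}\label{lem:W}
Let $\eta\in C^\infty(\R)$ vanish near $0$ and near $c$. Let $F$ be a
first integral on $\{\psi\ne c\}$ with
$\eta(\psi)\nabla F\in L^1(\Pi;dr\,dz)$. There is $W\in L^2(\R^2)$,
vanishing outside $\Pi$, with $\nabla W=\eta(\psi)\nabla F$. For
a.e.\ $s>0$, statement \textup{\ref{it:jordan}} applies to $\{W>s\}$,
and the resulting Jordan curves are compact subsets of
$\{\psi\ne c\}\subset\Pi\setminus S$.
\end{lemma}

\begin{proof}
By \eqref{eq:psibound}, $\eta(\psi)$ vanishes on a strip $0<r<r_\eta$.
By \eqref{eq:curlfree}, the zero extension of $\eta(\psi)\nabla F$ is
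the gradient of a function $W$ that vanishes for $r<r_\eta$. Sobolev's
inequality gives $W\in L^2(\R^2)$. Hence $\{W>s\}$ has finite area,
and it has finite perimeter for a.e.\ $s>0$. Its reduced boundary
misses the open set on which $W$ is locally constant. Every subarc of
a Jordan curve has positive length, so the curves miss this open set
too. It contains $\{r<r_\eta\}$ and $\{\psi=c\}$.
\end{proof}

We shall select among these curves by the coarea formula
\begin{equation}\label{eq:coarea}
 \int_\R\int_{\partial^*\{W>s\}}g\,d\Hone\,ds
 =\int_{\R^2}g\,|\nabla W|\,dr\,dz
 \qquad(g\ge0\text{ Borel}).
\end{equation}

\section{Pressure compactness and separating curves}\label{sec:curves}

\subsection{Interior estimates}

\begin{lemma}\label{lem:pressure}
After adding constants, $p_k\to p$ in $L^2_{\rm loc}(\Omega)$, and
$p_k$ is bounded in $L^\infty\cap H^1$ on compact subsets of
$\Pi\setminus S$.
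\end{lemma}

\begin{proof}
Since $v_k\to v$ in $L^4_{\rm loc}$, equation \eqref{eq:NSk} gives
$\nabla p_k\to\nabla p$ in $H^{-1}_{\rm loc}(\Omega)$. The first
assertion follows from Ne\v cas' inequality. Taking the divergence of
\eqref{eq:NSk}, and omitting the index on $u$, we get
\[
 (\partial_r^2+r^{-1}\partial_r+\partial_z^2)p_k
 =2\det\nabla_{r,z}(u_r,u_z)-2r^{-2}u_r^2
  +2r^{-1}u_\theta\partial_ru_\theta .
\]
On a disk compactly contained in $\Pi\setminus S$, let $q_k$ be the
solution in \ref{it:wente} for the determinant term. It is bounded in
$L^\infty\cap H^1$. The operator on the left, applied to $p_k-q_k$,
gives a sequence bounded in $L^{3/2}$. Hence $p_k-q_k$ is bounded in
$W^{2,3/2}\subset L^\infty\cap H^1$ on smaller disks.
\end{proof}

Let $K\subset\Pi\setminus S$ be compact. By the lemma, $\Phi_k$ is
bounded in $W^{1,3/2}$ near $K$. It converges to $\Phi$ in $L^3(K)$
and, after extraction, almost everywhere. The relation
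$|v_k|^2=2(\Phi_k-p_k)$ also gives, for every $M$,
\begin{equation}\label{eq:band}
 |v_k|\le C_{K,M}\ \text{ on }K\cap\{|\Phi_k|\le M\},\qquad
 \int_{K\cap\{|\Phi_k|\le M\}}|\nabla\Phi_k|^2\le C_{K,M}.
\end{equation}
The same bounds hold for $v$ and $\Phi$.

\subsection{An outer curve and an inner neighborhood}

\begin{lemma}\label{lem:outer}
Suppose $h\ne0$, and let $I$ be a nondegenerate closed interval lying
strictly between $0$ and $h$. There is a Jordan curve
$\gamma\subset\Pi\setminus S$ enclosing $S$ such that, along a
subsequence,
\[
 \max_\gamma\operatorname{dist}(\Phi_k,I)\longrightarrow0 .
\]
In particular $\Bd$ does not meet the axis.
\end{lemma}

\begin{proof}
Let $T$ be continuous, affine on $I$ and constant on either side of
$I$, with $T(0)=0$ and $T(h)=1$. Put $F=T(\Phi)$. As
$\Phi\in L^3+L^6$, the set $\{F\ne0\}$ has finite volume. Since
$|\nabla\Phi|\le|v|\,|\omega|$, it follows that
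$\int_\Pi r|\nabla F|\,dr\,dz<\infty$. Thus Lemma~\ref{lem:W} applies
with any $\eta$ that vanishes near $0$ and $c$ and satisfies
$0\le\eta\le1$.

The function $W$ equals a constant $W_S$ on $S$, and $F=1$ there. Fix
a vertical segment $\{r_0\}\times L$ in the interior of $S$. Both $W$
and $F$ tend to zero along almost every horizontal half-line, so
\[
 |L|\,|W_S-1|
 \le\int_L\int_{r_0}^\infty(1-\eta(\psi))\,|\nabla F|\,dr\,dz .
\]
By Lemma~\ref{lem:taylor}, $\nabla F=0$ a.e.\ where $\psi\in\{0,c\}$.
We can therefore fix $\eta$ with $W_S>1/2$. For a.e.\ $s\in(0,1/2)$,
the interior of one of the Jordan curves of $\{W>s\}$ meets $S$.
Since $S$ is connected and disjoint from this curve $\gamma_s$, it is
enclosed by it.

Choose $e\in C^1(\R;[0,1])$ that vanishes exactly on $I$ and equals
one outside a bounded set. For compact $K\subset\Pi\setminus S$, the
bounds \eqref{eq:band} give $\nabla F\in L^2(K)$ and
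\[
 \int_K\bigl(e(\Phi_k)+|\nabla e(\Phi_k)|\bigr)|\nabla F|
 \le C_K\bigl\|\bigl(e(\Phi_k)+|e'(\Phi_k)|\bigr)\nabla F\bigr\|_{L^2(K)} .
\]
The right side tends to zero by dominated convergence, because
$e=e'=0$ on $I$. By \eqref{eq:coarea} and a diagonal argument, there
is a subsequence along which
\[
 \int_{\gamma_s}\bigl(e(\Phi_k)+|\nabla e(\Phi_k)|\bigr)\,d\Hone
 \longrightarrow0\qquad\text{for a.e. }s\in(0,1/2).
\]
For any such $s$, the functions $e(\Phi_k)$ tend to zero uniformly on
$\gamma=\gamma_s$.
\end{proof}

\begin{lemma}\label{lem:inner}
Suppose that $\Bd$ does not meet the axis, and let $t>0$. There are
arbitrarily small open neighborhoods $U$ of $S$ such that, along a
subsequence, $|\Phi_k-h|<t$ on $\partial U$.
\end{lemma}

\begin{proof}
Since $v=0$ on $S$, Hardy's inequality shows that $|\nabla\Phi|/d$ is
integrable near $\partial S$. Uniformly in $x\in\partial S$,
\[
 \frac1\rho\int_{B_{2\rho}(x)}|\nabla\Phi|\,dr\,dz
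 \le2\int_{B_{2\rho}(x)\setminus S}\frac{|\nabla\Phi|}{d}\,dr\,dz
 \longrightarrow0\qquad(\rho\to0).
\]
Every small circle about $x$ meets the interior of $S$, where
$\Phi=h$. For small $\rho$ it follows that $|\Phi-h|<t/2$ on
$\partial B_\sigma(x)$ for a set of $\sigma\in(\rho,2\rho)$ of
positive measure.

Cover $\partial S$ by finitely many disks $B_\rho(x_i)$ with
$x_i\in\partial S$. We have $(\Phi_k-\Phi)^2\to0$ in
$W^{1,1}_{\rm loc}(\Pi\setminus S)$. Along a subsequence, therefore,
$\Phi_k\to\Phi$ locally uniformly on
$\partial B_\sigma(x_i)\setminus S$ for every $i$ and a.e.\ $\sigma$.
Choose radii $\sigma_i$ with both properties, and let
$U=S\cup\bigcup_iB_{\sigma_i}(x_i)$.
\end{proof}

\section{The head identity and the contradiction}\label{sec:head}

Assume the hypotheses of Theorem~\ref{thm:main}, and suppose that
there is no solution. Take the sequence of
Proposition~\ref{prop:blowup}. By Lemma~\ref{lem:taylor},
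$\kappa_k\to0$. Since also $f(s)=o(|s|)$, the load terms in
\eqref{eq:energy} tend to zero, and \eqref{eq:Nh} gives
\begin{equation}\label{eq:bQh}
 -bQh=1 .
\end{equation}
In particular $h\ne0$, and both lemmas on separating curves apply.

\subsection{A cutoff built from the head}

Fix $0<t<|h|/3$. Let $h_+=\max\{h,0\}$ and $I_t=(h_+-2t,\,h_+-t)$.
Choose a smooth monotone function $g$ with
\[
 g(0)=0,\qquad g(h)=1,\qquad \supp g'\subset I_t,\qquad |g'|\le2/t .
\]
Take $\gamma$ from Lemma~\ref{lem:outer}, with $I\subset(-t,t)$. Then
take $U$ from Lemma~\ref{lem:inner}, with $\overline U$ inside
$\gamma$. Let $K$ be the region between $U$ and $\gamma$; its closure
is compact in $\Pi\setminus S$. For large $k$ in the selected
subsequence, $g(\Phi_k)=1$ near $\partial U$ and $g(\Phi_k)=0$ near
$\gamma$. Hence
\[
 \chi_k=\begin{cases}
 1&\text{in }\overline U,\\
 g(\Phi_k)&\text{in }K,\\
 0&\text{elsewhere}
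 \end{cases}
\]
defines a smooth axisymmetric function on $\R^3$. By \eqref{eq:band},
$\|\nabla\chi_k\|_2\le C_t$, and $|v_k|\le C_t$ on
$\supp\nabla\chi_k$. The functions $\chi_k$ converge, a.e.\ and weakly
in $H^1$, to the function $\chi^t$ defined in the same way from
$\Phi$. In the rest of this section all volume integrals are
three-dimensional.

\begin{lemma}[Localized energy identity]\label{lem:local}
As $k\to\infty$,
\begin{equation}\label{eq:local}
 \int_{\R^3}\chi_k|\curl w_k|^2+\int_Kg'(\Phi_k)|\nabla\Phi_k|^2
 \longrightarrow\frac1h\int_0^hg(s)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Write $A_k=b_kA$ and $y_k=w_k-\xi_ke_3=v_k-\mu_kA_k$. We use
$\varphi=\chi_ky_k$ in \eqref{eq:weakp}. These fields are bounded in
$H^1$, and $\dv\varphi=y_k\cdot\nabla\chi_k$.

\emph{The viscous term.} The field $w_k$ is solenoidal in $\R^3$ and
rigid on $\Bd$. Hence
\[
\begin{split}
 2\int_\Omega Du_k:D\varphi
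 &=\int_{\R^3}\curl w_k\cdot\curl\varphi+O(\mu_k)\\
 &=\int_{\R^3}\chi_k|\curl w_k|^2
   +\int_K\nabla\chi_k\cdot(y_k\times\curl w_k)+O(\mu_k).
\end{split}
\]
As $A$ is smooth near $\overline K$, we may replace
$y_k\times\curl w_k$ by $v_k\times\omega_k$ at the cost of $O(\mu_k)$.
Also $\int\nabla\chi_k\cdot\curl\omega_k=0$, because $\nabla\chi_k$ is
curl-free with compact support in $\Omega$. By \eqref{eq:headk},
$2\int_\Omega Du_k:D\varphi$ therefore equals the left side of
\eqref{eq:local} up to $O(\mu_k)$.

\emph{The convective and pressure terms.} On $\partial\Omega$ we have
$|y_k|=|\kappa_k|r$ and $v_k\cdot n=\mu_kb_k\,a\cdot n$. Integration
by parts gives
\[
\begin{split}
 \int_\Omega(v_k\cdot\nabla\varphi)\cdot v_k
 ={}&\int_K\Bigl(\tfrac12|y_k|^2+\mu_ky_k\cdot A_k\Bigr)
       v_k\cdot\nabla\chi_k\\
 &+\mu_k\int_\Omega\chi_k(v_k\cdot\nabla y_k)\cdot A_k
  +O(\mu_k\kappa_k^2).
\end{split}
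\]
The expression in parentheses is $\frac12|v_k|^2+O(\mu_k^2)$. Adding
$\int_Kp_k\,y_k\cdot\nabla\chi_k$, we see that the right side of
\eqref{eq:weakp} equals
\begin{equation}\label{eq:rhs}
 \int_K\Phi_k\,v_k\cdot\nabla\chi_k
 +\mu_k\int_\Omega\bigl(\chi_k\,v_k\cdot\nabla y_k
      -p_k\nabla\chi_k\bigr)\cdot A_k+o(\mu_k).
\end{equation}
Let $G(s)=\int_0^s\sigma g'(\sigma)\,d\sigma$. Then
$\Phi_k\nabla\chi_k$ is the gradient of the smooth function equal to
$G(h)$ in $\overline U$, to $G(\Phi_k)$ in $K$, and to zero elsewhere.
The first integral in \eqref{eq:rhs} is thus exactly
$\mu_kb_kQ\,G(h)$. The second integral converges to
\[
 b\int_\Omega(\chi^t\,v\cdot\nabla v-p\nabla\chi^t)\cdot A
 =-b\int_\Omega A\cdot\nabla(\chi^tp)=-bQh .
\]
Divide \eqref{eq:weakp} by $\mu_k$. The limit in \eqref{eq:local} is
$bQ(G(h)-h)=-bQ\int_0^hg$, and \eqref{eq:bQh} completes the proof.
\end{proof}

\subsection{Existence for arbitrary flux}

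\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $h>0$, then $g'\ge0$ and the right side of \eqref{eq:local} is at
most $2t/h$. If $h<0$, then $g'\le0$ and the right side is at least
$1-2t/|h|$, while the first integral is at most one by
\eqref{eq:norm}. In both cases
\[
 \limsup_{k\to\infty}\int_K|g'(\Phi_k)|\,|\nabla\Phi_k|^2
 \le\frac{2t}{|h|},
 \qquad\text{and so}\qquad
 \int_{\R^3}|\nabla\chi^t|^2\le\frac4{|h|}.
\]
The last bound is independent of $t$. Let $t=2^{-j}\to0$. The field
$\nabla\chi^t$ vanishes a.e.\ outside $\{\Phi\in I_t\}$, and these
sets are pairwise disjoint. Hence $\nabla\chi^t\rightharpoonup0$ in
$L^2(\R^3)$. Each $\chi^t$ has compact support, so Sobolev's
inequality gives $\chi^t\rightharpoonup0$ in $L^6(\R^3)$. This is
impossible, because $\chi^t=1$ on $\Bd$.
\end{proof}

\section{Rigidity of swirl-free limits}\label{sec:rigid}

The result of this section uses no force or torque balance.

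\begin{proposition}\label{prop:rigid}
Every swirl-free normalized sequence has limit $w=0$.
\end{proposition}

Fix such a sequence, and let $O=\{\psi\ne c\}\subset\Pi\setminus S$.
The function $\zeta_k=-(\omega_k)_\theta/r$ is smooth in $\Omega$ and
satisfies
\begin{equation}\label{eq:zeta}
 v_k\cdot\nabla\zeta_k=\mu_k\bigl(\Delta+2r^{-1}\partial_r\bigr)\zeta_k .
\end{equation}
The operator in parentheses is the Laplacian of $\R^4\times\R$ on
functions radial in $\R^4$. The strong maximum principle therefore
holds, also at points of the axis. As $|\zeta_k|\le|\nabla\omega_k|$,
statement \ref{it:decay} shows that $\zeta_k\to0$ at infinity.

\subsection{Compactness away from the wall streamline}

\begin{lemma}\label{lem:zeta}
For $s>0$ let
$L_s(\sigma)=\operatorname{sgn}(\sigma)\log_+(|\sigma|/s)$. Then
$\zeta_k\to\zeta$ locally uniformly in $O$, and
\begin{equation}\label{eq:logbound}
 \int_{\{|\psi-c|>\delta\}}|\nabla L_s(\zeta)|^2\,dx<\infty
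 \qquad(s,\delta>0).
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi_k$ be the streamfunction of $y_k=w_k-\xi_ke_3$, and let
$c_k$ be its value on $S$. Then $\psi_k-c_k\to\psi-c$ locally
uniformly in $\Pi$. Put $\eta_k=\eta(\psi_k-c_k)$, where $\eta\ge0$ is
smooth, vanishes near zero, and equals one outside
$(-\delta/2,\delta/2)$. This function vanishes near $\Bd$, and
$v_k\cdot\nabla\eta_k=\mu_kb_kA\cdot\nabla\eta_k$.

Define $\beta$ by $\beta''=(L_s')^2$ and $\beta(0)=\beta'(0)=0$. Then
$0\le\beta(\sigma)\le s^{-1}|\sigma|\mathbf 1_{\{|\sigma|>s\}}$, and
$\eta_k\beta'(\zeta_k)$ has compact support in $\Omega$. Test
\eqref{eq:zeta} with this function. The term on the axis has a
favorable sign, and we obtain
\[
 \int_\Omega\eta_k|\nabla L_s(\zeta_k)|^2
 \le\int_\Omega\beta(\zeta_k)
 \bigl(\Delta-2r^{-1}\partial_r+b_kA\cdot\nabla\bigr)\eta_k .
\]
Now $|\nabla\psi_k|=r|y_k|$ and
$|(\Delta-2r^{-1}\partial_r)\psi_k|=r|\curl w_k|$. With
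$E_k=\{|\zeta_k|>s\}$, the right side is at most
\begin{equation}\label{eq:zetarhs}
 C\int_{E_k}|\omega_k|\bigl(r|y_k|^2+|\nabla w_k|+|A|\,|y_k|\bigr).
\end{equation}
The last two terms are bounded. For the first we use
\[
 \int_{E_k}r^2\,dx\le s^{-2}\|\omega_k\|_2^2,\qquad
 \int_{\R^3}r^2|w_k|^{10}\,dx\le C\|\nabla w_k\|_2^{10}.
\]
To prove the second inequality, cover $\Pi$ by Whitney squares and
apply the planar embedding $H^1\subset L^{10}$ on each of them. By
scaling, the integral over the corresponding solid torus $\mathcal T$
is at most
$C(\|\nabla w_k\|_{L^2(\mathcal T)}+\|w_k\|_{L^6(\mathcal T)})^{10}$,
and these bounds can be summed. H\"older's inequality now bounds
$\int_{E_k}r^2|y_k|^4$. Thus \eqref{eq:zetarhs} is bounded uniformly
in $k$.

It follows that $L_s(\zeta_k)$ is bounded in $H^1_{\rm loc}(O)$. These
functions obey the maximum and minimum principles on disks. Their
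oscillation on a disk of radius $\rho$ is therefore bounded by their
oscillation on any larger concentric circle. Integration over the
radius bounds it by $C|\log\rho|^{-1/2}$, locally uniformly in $O$;
this is Lebesgue's lemma. Since $s$ is arbitrary, $\zeta_k$ is locally
bounded and equicontinuous in $O$. Its weak limit is $\zeta$, and
\eqref{eq:logbound} follows by lower semicontinuity.
\end{proof}

\subsection{The Prandtl--Batchelor law}

\begin{lemma}\label{lem:PB}
The function $\zeta$ is constant on each component of $O$, and
\begin{equation}\label{eq:PB}
 \Phi-h=\zeta\,(\psi-c)\le0\qquad\text{a.e. in }\Pi .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Constancy.} Let $I$ be a compact interval not containing zero,
and let $F$ be the truncation of $\zeta$ to $I$. Since
$\zeta\nabla\psi=\nabla\Phi$ is curl-free, $F$ is a first integral on
$O$. Take a bounded $\eta$ as in Lemma~\ref{lem:W}. The set
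$\{\zeta\in I,\ r>r_\eta\}$ has finite volume because $\omega\in L^2$.
Together with \eqref{eq:logbound}, this gives
$\eta(\psi)\nabla F\in L^1\cap L^2(\Pi)$. We claim that the associated
function $W$ vanishes.

If not, we may assume, after changing the sign of $\eta$, that $W>0$
on a set of positive measure. For a.e.\ small $s>0$ there is then a
Jordan curve $\gamma\subset O$ associated with $\{W>s\}$. Let $\Sigma$
be the countable set of values that $\zeta$ takes on sets of positive
measure. Then $\nabla F=0$ a.e.\ where $\zeta\notin I\setminus\Sigma$.
By \eqref{eq:coarea} we can choose $s$ with the following properties.
At $\Hone$-a.e.\ point of $\gamma$, we have $\zeta\in I\setminus\Sigma$
and $\nabla F$ is normal to $\gamma$. In addition, the gradients of a
sequence of mollifications of $F$ converge to $\nabla F$ in
$L^1(\gamma)$. Since $F$ is continuous, it is constant on $\gamma$.
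Hence $\zeta=\sigma$ on $\gamma$ for some $\sigma\in I\setminus\Sigma$,
and $\zeta_k\to\sigma$ uniformly on $\gamma$.

If $\gamma$ does not enclose $S$, the maximum principle gives
$\zeta_k\to\sigma$ uniformly inside $\gamma$. Then $\sigma\in\Sigma$,
a contradiction. If $\gamma$ encloses $S$, the whole axis lies in the
fluid. For large $k$, the maximum principle outside $\gamma$ shows
that $\zeta_k$ has the strict sign of $\sigma$ on the axis. By
\eqref{eq:headk}, $\partial_z\Phi_k=2\mu_k\zeta_k$ there, so $\Phi_k$
is strictly monotone along the axis. (Monotonicity of this kind was
exploited by Amick \cite{Amick88} in the plane.) But \ref{it:decay}
says that $\Phi_k$ has the same limit at both ends. This proves the
claim.

Since $\eta$ is arbitrary, $\nabla F=0$ a.e.\ in
$O\setminus\{\psi=0\}$. On $\{\psi=0\}$ we have $\zeta=0$ a.e., so
$\nabla F=0$ a.e.\ there as well. As $I$ is arbitrary and $\zeta$ is
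continuous in $O$, the function $\zeta$ is locally constant in $O$.

\emph{The formula for the head.} Let $O_j$ be the components of $O$
and $\zeta^j$ the corresponding constants. With convergence in
$L^1_{\rm loc}(\Pi)$,
\[
 \zeta(\psi-c)=\sum_j\zeta^j(\psi-c)\mathbf 1_{O_j},\qquad
 \nabla\Phi=\sum_j\zeta^j\nabla\bigl((\psi-c)\mathbf 1_{O_j}\bigr).
\]
Thus $\Phi-\zeta(\psi-c)$ is constant, and its value on $S$ is $h$.

\emph{The sign.} Suppose $\zeta^j\ne0$, and for small $\delta>0$ let
\[
 \vartheta=\min\{(|\psi-c|-\delta)_+,1\}\,\mathbf 1_{O_j}.
\]
This function vanishes on a strip along the axis. For $c=0$ this
follows from \eqref{eq:psibound}. For $c\ne0$, such a strip lies in a
single component of $O$, on which $\zeta=0$ because $\omega\in L^2$.
Consequently $\{\vartheta\ne0\}$ has finite volume, and we may
integrate by parts:
\[
 \zeta^j\int\vartheta\,dx
 =-\int r^{-2}\nabla\psi\cdot\nabla\vartheta\,dx .
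\]
Hence $\zeta^j$ and $\psi-c$ have opposite signs in $O_j$.
\end{proof}

\subsection{Unique continuation from the body}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Put $\phi=\psi-c$, and suppose $\phi\not\equiv0$. Since $\phi=0$ on
$S$, there are $x_0\in\Pi$ and $\rho_0>0$ such that the disks
$B_\rho=B_\rho(x_0)$ have the following properties:
$B_{2\rho_0}\Subset\Pi$, $\phi=0$ in $B_{\rho_0}$, and
$\phi\not\equiv0$ in $B_\rho$ for every $\rho>\rho_0$. In this proof
integrals and differential operators are planar. For
$\rho_0\le\rho\le2\rho_0$ set
\[
\begin{aligned}
 H&=\int_{\partial B_\rho}\frac{\phi^2}{r},&
 Y&=\int_{\partial B_\rho}\frac{(\partial_\rho\phi)^2}{r},\\
 E&=\int_{B_\rho}\frac{|\nabla\phi|^2}{r},&
 P&=\int_{B_\rho}r\,(h-\Phi).
\end{aligned}
\]
The functions $E$ and $P$ vanish at $\rho_0$, and they are
nondecreasing by \eqref{eq:PB}. The equation
$\dv(r^{-1}\nabla\phi)=r\zeta$ and \eqref{eq:PB} give
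\begin{equation}\label{eq:HD}
 \Lambda:=E-P=\int_{\partial B_\rho}\frac{\phi\,\partial_\rho\phi}{r},
 \qquad H'=2\Lambda+O(H),\qquad \Lambda^2\le HY .
\end{equation}
Next multiply the same equation by $(x-x_0)\cdot\nabla\phi$ and
integrate over $B_\rho$. Since $\zeta\nabla\phi=\nabla(\Phi-h)$, we get
\[
 \rho Y-\tfrac12\rho E'+O(E)=-\rho P'+O(P),
\]
that is,
\begin{equation}\label{eq:rellich}
 \Lambda'=2Y+P'+O(E+P).
\end{equation}
Integration from $\rho_0$ yields
$\Lambda\ge P-C(\rho-\rho_0)(E+P)$. Because $E+P=\Lambda+2P$, there is
$\rho_1>\rho_0$ such that
\[
 0<E+P\le6\Lambda\qquad\text{on }(\rho_0,\rho_1].
\]
On this interval $H>0$ by \eqref{eq:HD}, and \eqref{eq:rellich}
implies $\Lambda'\ge2\Lambda^2/H-C\Lambda$. Therefore
\[
 \Bigl(\log\frac\Lambda H\Bigr)'
 \ge\frac{2\Lambda}{H}-C-\frac{2\Lambda}{H}-C=-2C .
\]
Integrating up to $\rho_1$ shows that $\Lambda/H$ is bounded on
$(\rho_0,\rho_1]$. Hence $H'\le CH$ there. As $H(\rho_0)=0$, this
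contradicts $H>0$.

Thus $\psi$ is constant and $v=0$. The constant field $w=\xi e_3$
belongs to $L^6(\R^3)$, so $w=0$.
\end{proof}

\subsection{Linear force laws and the drag}

\begin{proof}[Proof of Theorem~\ref{thm:noswirl}]
If (i) fails, Proposition~\ref{prop:blowup} provides a swirl-free
normalized sequence satisfying \eqref{eq:energy}. By
Proposition~\ref{prop:rigid}, $w_k\rightharpoonup0$. Then
$N(w_k)\to0$ and $\xi_k\to0$. In view of \eqref{eq:loads}, the left
side of \eqref{eq:energy} tends to zero, a contradiction.

If (ii) fails, extend $u^{(k)}-A$ by $\xi^{(k)}e_3$ in $\Bd$. Along a
subsequence, the resulting elements of $\V$ have norms at most
$M_k=C|\xi^{(k)}|$. Dividing them by $M_k$ and extracting again, we
obtain a swirl-free normalized sequence with $\mu_k=\nu/M_k$ and
$b_k=1/\nu$. Its limit has $|\xi|=1/C$, contrary to
Proposition~\ref{prop:rigid}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:drag}]
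By scaling we may take $\nu=1$. For $\xi\ne0$, every solution with
finite Dirichlet integral has the classical Oseen wake asymptotics
\cite[Sections~X.7--X.8]{Galdi}. These give the energy equality
$\mathcal D\,\xi=2\int_\Omega|Du|^2$, and they imply $ru_\theta\to0$
at infinity. The function $ru_\theta$ also vanishes on
$\partial\Omega$ and on the axis, so it is zero by the maximum
principle. The flow is therefore swirl-free, and the assertion follows
from \eqref{eq:norm} and Theorem~\ref{thm:noswirl}(ii).
\end{proof}

\end{document}
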